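\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1. (#2)}}
\newcommand{\qed}{\hfill$\Box$\par}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title{\Large\bf Exponential convergence to equilibrium for the\\ Lifshitz--Slyozov equation with fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study the nonlinear growth-fragmentation equation for polymers that exchange monomers with a closed reservoir and break by random scission. The attachment rate is concave and the detachment rate is convex, as in the classical Lifshitz--Slyozov model. Above a critical mass, we prove that there is a unique non-trivial steady state and that every solution which does not dissolve converges to it exponentially fast. There is no smallness assumption and no reduction to ordinary differential equations. For random scission, this answers a question of Calvo, Doumic and Perthame. The proof rests on a change of unknown which halves the gain term of the equation, and on an inequality between Perron eigenvalues which rules out oscillations of the monomer concentration.
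\end{abstract}

\medskip

\noindent {\bf Keywords} Nonlinear growth-fragmentation equation, Lifshitz--Slyozov equation, polymerisation, global stability, hazard rate.
\\[3mm]
{\bf AMS Class. No.} 35B40, 35R09, 45K05, 82D60

\section{Introduction}
\label{sec:intro}

We study the polymerisation-depolymerisation-fragmentation system
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\displaystyle \f{\p}{\p t}n(x,t)+\f{\p}{\p x}\Big(\big(V(t)a(x)-b(x)\big)n(x,t)\Big)+\beta x\,n(x,t)=2\beta\int_x^\infty n(y,t)\,dy,\\[4mm]
\displaystyle V(t)+\int_0^\infty x\,n(x,t)\,dx=M,
\end{array}\right.
\end{equation}
for $x>0$ and $t>0$. The initial datum $n^0\in L^1((1+x^2)dx)$ is non-negative and non-zero, and $V^0:=M-\int_0^\infty xn^0dx\ge0$. The unknowns are the density $n$ of polymers of size $x$ and the monomer concentration $V$, and $M$ is the total mass. Monomers attach at rate $Va(x)$ and detach at rate $b(x)$. Every bond breaks at the same rate $\beta>0$. This is {\em random scission}, the usual breakage law in models of prions and amyloid fibrils \cite{GPW}.

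The rates $a,b\in C([0,\infty))\cap C^1((0,\infty))$ are positive on $(0,\infty)$ and satisfy
\begin{equation}\label{as1}
a \text{ is non-decreasing and concave},\qquad b \text{ is non-increasing and convex},
\end{equation}
\begin{equation}\label{as2}
\Phi:=b/a \text{ is strictly decreasing},\qquad a(x)/x \text{ is not constant}.
\end{equation}
We set $I=(\Phi(\infty),\Phi(0))$, where $\Phi(0)$ may be infinite, and $g_v=va-b$. For $v\in I$, the velocity $g_v$ changes sign at the critical size $x_v=\Phi^{-1}(v)$: smaller polymers shrink and larger ones grow. We write $\la h,f\ra=\int_0^\infty hf\,dx$, and $\|\cdot\|$ is the norm of $L^1(0,\infty)$.

By a solution we mean a non-negative $n\in C([0,\infty);L^1((1+x)dx))$, with a second moment that is locally bounded in time, which satisfies \eqref{eq:main} in the sense of distributions on $(0,\infty)^2$. No boundary condition is needed when $V<\Phi(0)$. We impose none when $V\ge\Phi(0)$, so any law of nucleation at $x=0$ is allowed in that regime. Existence for $V^0<\Phi(0)$ is proved in Section~\ref{sec:cr}. By approximation, a solution satisfies
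\begin{equation}\label{eq:weak}
\f{d}{dt}\la\varphi,n\ra=\Big\la g_V\varphi'+2\beta\int_0^x\varphi(y)\,dy-\beta x\varphi,\ n\Big\ra
\end{equation}
for every Lipschitz function $\varphi$ with $\varphi(0)=0$. Taking $\varphi=x$ shows that $V$ is of class $C^1$ and
\begin{equation}\label{eq:V}
V'=\la b,n\ra-V\la a,n\ra,\qquad 0\le V\le M.
\end{equation}

The linear growth-fragmentation equation, with a given positive velocity, is now well understood. Convergence to the Perron eigenfunction follows from the general relative entropy \cite{MMP}. An exponential rate was obtained by Perthame and Ryzhik \cite{PR} and by Lauren\c cot and Perthame \cite{LP}, who work with an anti-derivative of the solution, and later for wide classes of coefficients, see \cite{CCM,MS,BW,CGY}. One of the motivations given in \cite{LP} is the stability of nonlinear models, and there the picture is far less complete. For polymers coupled to monomers, the global stability theorems of \cite{EPW,G12,G15} use coefficients for which the dynamics is governed by finitely many ordinary differential equations.

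For $\beta=0$, \eqref{eq:main} is the Lifshitz--Slyozov model of Ostwald ripening \cite{LS}. Its large time behaviour depends on fine properties of the initial datum \cite{NP,CGV}; see \cite{CHY,dCL} for recent results on variants without fragmentation. Calvo, Doumic and Perthame \cite{CDP} added fragmentation in order to explain the stable fibril distributions seen {\em in vitro}. For $a=1$, a decreasing $b$ and a class of bounded fragmentation rates, they constructed a steady state, and they left open whether solutions converge to it. We answer this question for random scission and describe the large time behaviour of all solutions.

\begin{theorem}\label{th:main}
Assume \eqref{as1} and \eqref{as2}. There are $V_*\in I$ and a positive function $N$ with $\la x,N\ra=1$, depending only on $a$, $b$, $\beta$, such that every solution to \eqref{eq:main} behaves as follows.
\begin{itemize}
\item[(i)] If $M\le V_*$, the polymers dissolve, that is, $V(t)\to M$ as $t\to\infty$.
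\item[(ii)] If $M>V_*$, then $(M-V_*)N$ is the only non-zero steady state, and either
\begin{equation}\label{eq:decay}
|V(t)-V_*|+\int_0^\infty(1+x)\,\big|n(x,t)-(M-V_*)N(x)\big|\,dx\le Ce^{-\nu t}\qquad\text{for all }t\ge0,
\end{equation}
or the polymers dissolve and $n(\cdot,t)$ vanishes on $(x_{V_*},\infty)$ for large $t$. The rate $\nu>0$ depends only on $a$, $b$, $\beta$, $M$, while $C$ also depends on the solution.
\item[(iii)] If $M>V_*$, then \eqref{eq:decay} holds in each of the following cases: the support of $n^0$ is unbounded; $V^0a(x)>b(x)$ at some point $x$ of this support; $M>\Phi(0)$.
\end{itemize}
\end{theorem}

Thus breakage, however weak, stops Ostwald ripening, and it selects a profile which depends neither on the initial datum nor on the mass. We know of no earlier convergence result to a non-trivial steady state for a Lifshitz--Slyozov equation with fragmentation. The rate $\beta x$ is unbounded, so the existence theorem of \cite{CDP} does not apply and we construct $N$ directly. In turn, the bounded rates of \cite{CDP} are not covered by our theorem.

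Several ingredients of the proof have a history. From \cite{PR,LP} we take the idea of looking for a new unknown that solves an equation of the same type with a smaller gain term. Ours is $n-q\int_x^\infty n$, where $q$ is the hazard rate of a Perron eigenfunction; its sign expresses the hazard rate order of reliability theory \cite{SS}. The product $q\ell$ used below is the beta function that Conlon \cite{Co} introduced for the Lifshitz--Slyozov--Wagner equation. The reduction of a negative feedback loop to the absence of two-cycles for a scalar map is the small-gain principle of Angeli and Sontag \cite{AS}, see also \cite{ES}. No result from these works is used.

Section~\ref{sec:ex} gives examples and explains why the known entropies do not help. In Section~\ref{sec:frozen} we freeze $V$, construct the eigenfunctions and prove the small-gain property. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:cr} contains some complements.

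\section{Examples and lack of an entropy}
\label{sec:ex}

{\bf Ostwald ripening.} The rates $a(x)=x^{1/3}$, $b(x)=1$ of \cite{LS} satisfy \eqref{as1} and \eqref{as2}, with $I=(0,\infty)$. By scaling, $V_*$ is proportional to $\beta^{1/6}$ and coarsening stops at a mean size proportional to $\beta^{-1/2}$. The assumptions also hold for $a(x)=x^\alpha$, $0<\alpha<1$.
\\[3mm]
{\bf Linear polymers.} A fibril grows at its ends, so that $a=1$ as in \cite{CDP}. Any positive, strictly decreasing and convex $b\in C^1([0,\infty))$ is then allowed, and $I=(b(\infty),b(0))$.
\\[3mm]
{\bf Affine attachment.} For $a(x)=a_0+x$ with $a_0>0$, and $b=1$, the steady state is explicit:
$$
V_*^2+\beta a_0V_*=\beta,\qquad N(x)=(\beta/V_*)^2e^{-\beta x/V_*}.
$$

Each of the two mechanisms in \eqref{eq:main} spoils the Lyapunov functional of the other. With $\Psi(x)=\int_0^x\Phi$, the Lifshitz--Slyozov free energy (see \cite{CGV}) formally obeys
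$$
\f{d}{dt}\Big(\f{V^2}{2}+\la\Psi,n\ra\Big)=-\la a(V-\Phi)^2,n\ra+\beta\Big\la 2\int_0^x\Psi(y)\,dy-x\Psi,\ n\Big\ra ,
$$
and the last term is positive because $\Psi$ is concave. In the relative entropy identity of \cite{MMP}, the term $(V-V_*)\p_x(an)$ gives a contribution which has no sign. Moreover, polymers below the critical size never grow back in the linear problem at $V=V_*$, so this entropy gives them no weight, although they carry part of the mass.

\section{The problem with frozen monomer concentration}
\label{sec:frozen}

From now on $\beta=1$, which amounts to rescaling time and dividing $a$ and $b$ by $\beta$. For $v>0$ the function $g_v$ is concave and $g_v'>0$. Indeed, if $g_v'(x)=0$, then $a$ and $b$ are constant on $[x,\infty)$, which \eqref{as2} excludes.

\step{1}{A non-decreasing hazard rate}
For a positive non-decreasing function $q$ on $(0,\infty)$ we put
$$
\ell[q](x)=\int_0^\infty\exp\Big(-\int_x^{x+z}q(y)\,dy\Big)dz .
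$$
The map $q\mapsto\ell[q]$ reverses the order. The function $\ell=\ell[q]$ is bounded, continuous and non-increasing, and
\begin{equation}\label{eq:ell}
q\ell\le1,\qquad \ell'=q\ell-1 .
\end{equation}
We claim that for each $v\in I$ there is a positive, continuous and non-decreasing $q_v$ such that
\begin{equation}\label{eq:q}
g_v(x)q_v(x)=\int_{x_v}^x(2-q_v\ell_v)\,dy,\qquad \ell_v:=\ell[q_v].
\end{equation}
By \eqref{eq:ell}, any such function satisfies
\begin{equation}\label{eq:qb}
s_v\le q_v\le 2s_v,\qquad s_v(x):=\f{x-x_v}{g_v(x)} .
\end{equation}
The function $s_v$ is positive and continuous on $[0,\infty)$, and $g_v/a=v-\Phi$ has a positive limit at infinity. Hence $q_v\ge c>0$ and $(1+a)q_v\le C(1+x)$, locally uniformly in $v\in I$.

To prove the claim, let $Y$ solve $Y'=-g_v(Y)$, $Y(0)=x>0$. It stays between $x$ and $x_v$. For a bounded, continuous, non-increasing $\ell\ge0$, set
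$$
T_v\ell(x)=2\int_0^\infty\exp\Big(-\int_0^\tau(g_v'+\ell)(Y(\sigma))\,d\sigma\Big)d\tau .
$$
Since $g_v'$ is locally bounded from below by a positive constant, $q=T_v\ell$ is finite and continuous. It is non-decreasing, because $Y$ increases with $x$ and $g_v'+\ell$ is non-increasing. Differentiating along $Y$ gives $(g_vq)'+\ell q=2$ for $x\ne x_v$.

Define $\ell^0=0$, $q^j=T_v\ell^{j-1}$ and $\ell^j=\ell[q^j]$. Both maps reverse the order, so $\ell^j$ increases and $q^j$ decreases with $j$. As $q^j\ell^{j-1}\le q^j\ell^j\le1$, we have $1\le(g_vq^j)'\le2$, so $q^j$ satisfies \eqref{eq:qb}. By dominated convergence, the limit $q_v$ satisfies $q_v=T_v\ell[q_v]$, and the claim follows. Being continuous, monotone and $C^1$ away from $x_v$, the function $q_v$ is locally absolutely continuous.

\step{2}{Uniqueness and dependence on $v$}
Let $q$, $\tilde q$ be two solutions to \eqref{eq:q} as above, let $\tilde\ell=\ell[\tilde q]$, and suppose that $\vartheta:=\sup q/\tilde q>1$. By \eqref{eq:qb}, $\vartheta\le2$. Since $\vartheta\int_x^{x+z}\tilde q\le\int_x^{x+\vartheta z}\tilde q$, we have $\ell[q]\ge\ell[\vartheta\tilde q]\ge\tilde\ell/\vartheta$. Put $\vartheta'=2\vartheta/(1+\vartheta)$ and $f=q-\vartheta'\tilde q$. Then, by \eqref{eq:ell},
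$$
(g_vf)'+\f{\tilde\ell}{\vartheta}f\le2-\vartheta'\Big(2-\Big(1-\f1\vartheta\Big)\tilde q\tilde\ell\Big)\le0 .
$$
So, for $x\neq x_v$, the function $f(Y(\tau))\exp(-\int_0^\tau(g_v'+\tilde\ell/\vartheta)(Y)d\sigma)$ is non-decreasing in $\tau$. It tends to zero, hence $f\le0$. This gives $\vartheta\le\vartheta'<\vartheta$, a contradiction. By symmetry, $q=\tilde q$.

When $v$ increases, $Y$ decreases and $g_v'$ does not decrease. By induction on $j$,
\begin{equation}\label{eq:order}
q_{v_2}\le q_{v_1}\qquad\text{for } v_1\le v_2 .
\end{equation}
The two one-sided limits of $q_{v'}$ as $v'\to v$ solve $q=T_v\ell[q]$. By uniqueness, $v\mapsto q_v(x)$ is continuous. With \eqref{eq:qb}, it follows that all the functions of $v$ defined below are continuous on $I$.

\step{3}{Eigenfunctions and the steady state}
Set
$$
U_v(x)=\exp\Big(-\int_0^xq_v(y)\,dy\Big),\qquad N_v=q_vU_v,\qquad \lambda_v=\ell_v(x_v)-x_v .
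$$
Thus $N_v$ is the probability density with hazard rate $q_v$, and $\ell_vU_v=\int_x^\infty U_v$. By \eqref{eq:ell}, equation \eqref{eq:q} reads $g_vq_v=\lambda_v+x-\ell_v$. Multiplying by $U_v$, and then differentiating or integrating, we get
\begin{equation}\label{eq:eig}
(g_vN_v)'+(\lambda_v+x)N_v=2\int_x^\infty N_v\,dy,\qquad \int_x^\infty g_vN_v\,dy=(\lambda_v+x)\,\ell_v(x)U_v(x).
\end{equation}
We introduce
$$
D(v)=\f{\la b,N_v\ra}{\la a,N_v\ra},\qquad r(v)=\f{\la x,N_v\ra}{\la a,N_v\ra}.
$$
In view of \eqref{eq:V}, $D(v)$ is the monomer concentration in balance with the profile $N_v$. Since $\la x,N_v\ra=\ell_v(0)$, the second identity in \eqref{eq:eig} at $x=0$ gives
\begin{equation}\label{eq:D}
v-D(v)=\lambda_v\,r(v).
\end{equation}
The number $D(v)$ is an average of $\Phi$, so it belongs to $I$. By \eqref{eq:order}, $U_v$ is non-decreasing in $v$. The formula $\la h,N_v\ra=h(0)+\la h',U_v\ra$, applied to $h=a$ and $h=b$, then shows that $D$ is non-increasing. Being continuous, $D:I\to I$ has a unique fixed point $V_*$. By \eqref{eq:D}, $\lambda_v$ has the sign of $v-V_*$. We define $N=N_{V_*}/\ell_{V_*}(0)$. By \eqref{eq:eig}, $(M-V_*)N$ is a steady state of \eqref{eq:main} when $M>V_*$.

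\step{4}{Two properties of $r$}
Let $\bar x_v$ and $\bar a_v$ be the means of $x$ and $a(x)$ for the probability density $N_v/U_v(x_v)$ on $(x_v,\infty)$. In particular
\begin{equation}\label{eq:xbar}
\bar x_v=x_v+\ell_v(x_v)=2x_v+\lambda_v .
\end{equation}
We claim that
\begin{equation}\label{eq:r}
r(v_1)\le r(v_2)<\bar r(v_2):=\bar x_{v_2}/\bar a_{v_2}\qquad\text{for } v_1\le v_2 .
\end{equation}
Here and in the next two steps, an index $i$ stands for $v_i$. The numbers $r(v_2)$ and $\bar r(v_2)$ are the averages of $x/a(x)$, with the positive weight $aN_2$, over $(0,\infty)$ and $(x_2,\infty)$. The function $x/a(x)$ is non-decreasing by \eqref{as1} and not constant by \eqref{as2}. This proves the strict inequality.

Next, $h=x-r(v_1)a$ is convex and $\la h',U_1\ra=-h(0)\ge0$. So there is $\xi\ge0$ such that $h'\le0$ on $(0,\xi)$ and $h'\ge0$ on $(\xi,\infty)$. By \eqref{eq:order}, $U_2/U_1$ is non-decreasing and at least $1$. Therefore
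$$
\la h',U_2\ra\ge\f{U_2(\xi)}{U_1(\xi)}\la h',U_1\ra\ge-h(0).
$$
This says that $\la h,N_2\ra\ge0$, that is, $r(v_2)\ge r(v_1)$.

\step{5}{An inequality between eigenvalues}
For $v_1<v_2$ in $I$ we prove that
\begin{equation}\label{eq:key}
4(v_2-v_1)\,\bar a_2\ \ge\ (\bar x_2+\lambda_2)^2-(\bar x_2+\lambda_1)_+^2 .
\end{equation}
First, by \eqref{eq:eig} and \eqref{eq:xbar},
\begin{equation}\label{eq:key1}
\f1{U_2(x_2)}\int_{x_2}^\infty g_2N_2\,dx=(\lambda_2+x_2)^2=\f{(\bar x_2+\lambda_2)^2}{4}.
\end{equation}
Let $c=\ell_1(x_1)=\lambda_1+x_1>0$. After an integration by parts, the second identity in \eqref{eq:eig} at $x=x_1$ becomes $\int_{x_1}^\infty(g_1'-c)U_1\,dx=0$. As $g_1'$ is non-increasing, there is $\xi\ge x_1$ such that $g_1'\ge c$ on $(0,\xi)$ and $g_1'\le c$ on $(\xi,\infty)$. Hence $g_1(x)\le c(x-x_1)$ for $x\le x_1$, and
$$
\int_{x_1}^\infty\big(g_1-c(x-x_1)\big)N_2\,dx=\int_{x_1}^\infty(g_1'-c)U_2\,dx\le\f{U_2(\xi)}{U_1(\xi)}\int_{x_1}^\infty(g_1'-c)U_1\,dx=0 .
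$$
Since $x_2<x_1$, these two facts give
$$
\f1{U_2(x_2)}\int_{x_2}^\infty g_1N_2\,dx\le c(\bar x_2-x_1)=c(\bar x_2+\lambda_1-c)\le\f{(\bar x_2+\lambda_1)_+^2}{4}.
$$
We subtract this from \eqref{eq:key1} and use $g_2-g_1=(v_2-v_1)a$ to obtain \eqref{eq:key}.

\step{6}{The small-gain property}
The first consequence of \eqref{eq:key} is that, for $v_1\le v_2$ in $I$,
\begin{equation}\label{eq:nocycle}
v_2\le D(v_1)\ \text{ and }\ D(v_2)\le v_1\qquad\Longrightarrow\qquad v_1=v_2=V_* .
\end{equation}
Indeed, suppose that $v_1<v_2$. By \eqref{eq:D}, $v_2-v_1\le-\lambda_1r(v_1)$ and $v_2-v_1\le\lambda_2r(v_2)$. So $\mu:=\min\{-\lambda_1,\lambda_2\}$ is positive, and \eqref{eq:r} gives $v_2-v_1<\mu\,\bar r(v_2)$. On the other hand $\mu\le\lambda_2\le\bar x_2$, so the right-hand side of \eqref{eq:key} is at least $(\bar x_2+\mu)^2-(\bar x_2-\mu)^2=4\mu\bar x_2$. Thus $v_2-v_1\ge\mu\,\bar r(v_2)$, a contradiction. Hence $v_1=v_2$, and this number is a fixed point of $D$.

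The second consequence is that there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:contr}
|D(v)-V_*|\le\theta\,|v-V_*|\qquad\text{for $v$ close to $V_*$.}
\end{equation}
Indeed, \eqref{eq:key} for the pair $\{v,V_*\}$ gives $|\lambda_v|\le(2+o(1))|v-V_*|/\bar r(V_*)$ as $v\to V_*$. Since $D$ is non-increasing, \eqref{eq:D} yields
$$
|v-V_*|+|D(v)-V_*|=|\lambda_v|\,r(v)\le\Big(2\,\f{r(V_*)}{\bar r(V_*)}+o(1)\Big)|v-V_*| ,
$$
and $r(V_*)<\bar r(V_*)$ by \eqref{eq:r}.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Let $n$ be a solution. We use the notation
$$
P=\la1,n\ra,\quad m=\la x,n\ra=M-V,\quad m_j=\la x^j,n\ra,\quad U=\int_x^\infty n\,dy,\quad W=\int_x^\infty U\,dy .
$$
When $n(\cdot,t)\neq0$ we also set $\rho=\la b,n\ra/\la a,n\ra$, so that $V'=(\rho-V)\la a,n\ra$.

\step{1}{A priori bounds}
In \eqref{eq:weak}, take $\varphi=x^2$ for $x\le R$ and $\varphi=2Rx-R^2$ for $x>R$. By convexity $2\int_0^x\varphi-x\varphi\le0$, and this quantity equals $-x^3/3$ on $(0,R)$. We let $R\to\infty$ and use $2Mxa(x)+x^2-x^3/6\le Cx$. With a constant $K$ depending only on $a$ and $M$, we obtain
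$$
m_2(t)-m_2(s)+\int_s^t\Big(m_2+\f{m_3}{6}\Big)d\sigma\le K(t-s),\qquad 0\le s\le t .
$$
So $m_2$ is bounded, $\limsup_{t\to\infty} m_2\le K$, and $m_3$ is locally integrable in time.

If $h\ge0$ is concave and non-decreasing, then $h\ge h(1)\min\{x,1\}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:low}
\la h,n\ra\ge h(1)\,\f{m^2}{m+m_2}.
\end{equation}
Suppose that $\Phi(0)<\infty$. If $V\ge\Phi(0)$ for all times, then $m'\ge\la g_{\Phi(0)},n\ra$, and \eqref{eq:low} forces $m\to\infty$, which is impossible. Furthermore $(\Phi(0)-V)'\ge-(\Phi(0)-V)\la a,n\ra$, so the inequality $V<\Phi(0)$ persists once it holds. After a shift in time, which is only needed when $V^0\ge\Phi(0)$, we may assume that
$$
V(t)<\Phi(0)\qquad\text{for all }t\ge0 .
$$

\step{2}{Characteristics}
For $x>0$ and $t>0$, let $X(s)=X(s;x,t)$ solve $X'=g_{V(s)}(X)$ with $X(t)=x$. The velocity is negative near the origin and grows at most linearly. Hence $X$ is defined and positive on $[0,t]$, and $X(s;\cdot,t)$ maps $(x,\infty)$ diffeomorphically onto $(X(s),\infty)$. We set
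$$
J(s)=\exp\Big(-\int_s^tX(\sigma)\,d\sigma\Big).
$$
Suppose that $f$ is continuous in time with values in $L^1_{loc}(0,\infty)$, integrable in $x$, and solves $\p_tf+\p_x(g_Vf)=F$ with $F\in L^1((0,\infty)\times(0,t))$. For almost every $x$, the function $s\mapsto f(X(s),s)\,\p_xX(s)$ is absolutely continuous with derivative $F(X(s),s)\,\p_xX(s)$. Therefore
\begin{equation}\label{eq:kato}
\f{d}{ds}\int_{X(s)}^\infty f\,dy=\int_{X(s)}^\infty F\,dy,\qquad \f{d}{ds}\int_{X(s)}^\infty f_+\,dy=\int_{X(s)}^\infty F\,{\bf 1}_{\{f>0\}}\,dy .
\end{equation}
The test function $y\mapsto(y-x)_+$ in \eqref{eq:weak}, followed by a differentiation in $x$, gives
\begin{equation}\label{eq:UW}
\p_tW=\int_x^\infty g_Vn\,dy-xW,\qquad \p_tU+g_V\p_xU=W-xU .
\end{equation}
Evaluate $U$ and $W$ at $(X(s),s)$. From \eqref{eq:kato} with $f=n$, from \eqref{eq:UW}, and since $g_V$ is non-decreasing and concave,
\begin{equation}\label{eq:char}
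\f{d}{ds}(JU)=JW,\qquad 0\le\f{d}{ds}(JW)=J\int_X^\infty\big(g_V(y)-g_V(X)\big)n\,dy\le g_V'(X)\,JW .
\end{equation}
In particular, {\em along a characteristic, $W$ vanishes either everywhere or nowhere}, and
\begin{equation}\label{eq:Ulow}
U(x,t)\ge(t-s)\,J(s)\,W(X(s),s),\qquad 0\le s\le t .
\end{equation}

\step{3}{The new unknown}
For $v\in I$ we set
$$
w_v=n-q_vU .
$$
It vanishes exactly when $n$ is a multiple of $N_v$. By \eqref{eq:ell}, $\p_x(\ell_vU-W)=-\ell_vw_v$, so that
\begin{equation}\label{eq:ellw}
\ell_vU-W=\int_x^\infty\ell_vw_v\,dy,\qquad\text{and in particular}\qquad \ell_v(0)P-m=\la\ell_v,w_v\ra .
\end{equation}
By \eqref{eq:q} and \eqref{eq:UW},
$$
\p_t(q_vU)+\p_x(g_Vq_vU)=q_v(W-xU)+\big(2-q_v\ell_v+(V-v)(aq_v)'\big)U .
$$
We subtract this from \eqref{eq:main} and use \eqref{eq:ellw}. The result is
\begin{equation}\label{eq:w}
\p_tw_v+\p_x(g_Vw_v)+xw_v=\int_x^\infty q_v(x)\ell_v(y)\,w_v(y,t)\,dy+(v-V)(aq_v)'\,U .
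\end{equation}
The monotonicity of $q_v$ enters twice. For $x\le y$ we have $0\le q_v(x)\ell_v(y)\le1$, so the kernel $2$ of \eqref{eq:main} has been replaced by a non-negative kernel which is at most $1$. Also $(aq_v)'\ge0$, so the source term has the sign of $v-V$.

By \eqref{eq:qb}, $\|w_v\|\le C_v(P+m_2)$, $\|xw_v\|\le C_v(m+m_3)$ and $\|(aq_v)'U\|\le\la aq_v,n\ra\le C_v(P+m)$. By Step~1, we may thus apply \eqref{eq:kato} to $\pm w_v$. Let $E_\pm=\int_x^\infty(w_v)_\pm dy$, where $z_\pm=\max\{\pm z,0\}$. Then
\begin{align*}
\f{d}{ds}E_\pm(X(s),s)&\le\int_X^\infty\big(E_\pm-y\,(w_v)_\pm\big)dy+C_v(v-V)_\pm(P+m)\\
&=-X\,E_\pm(X(s),s)+C_v(v-V)_\pm(P+m),
\end{align*}
whence, for $0\le s\le t$,
\begin{equation}\label{eq:E}
E_\pm(x,t)\le J(s)\,\|(w_v)_\pm(s)\|+C_v\int_s^tJ(\sigma)\,(v-V(\sigma))_\pm\,(P+m)(\sigma)\,d\sigma .
\end{equation}

\step{4}{Effect on the monomers}
Let $h=g_{D(v)}$, so that $\la h,N_v\ra=0$, and
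$$
k(x)=\f1{U_v(x)}\int_x^\infty h'U_v\,dy=\int_0^\infty h'(x+z)\exp\Big(-\int_x^{x+z}q_v(y)\,dy\Big)dz .
$$
The function $k$ is non-negative and non-increasing, with $k(0)=-h(0)\le b(0)$. It satisfies $\p_x(kU)=-h'U-kw_v$. Integration over $(0,\infty)$ gives $\la k,w_v\ra=-\la h,n\ra$, and thus
\begin{equation}\label{eq:out}
-b(0)\,\|(w_v)_-\|\le\la b,n\ra-D(v)\la a,n\ra\le b(0)\,\|(w_v)_+\| .
\end{equation}

\step{5}{An asymptotic comparison principle}
In this step we assume that there are $v_0\in I$ and $t_0\ge0$ such that
\begin{equation}\label{eq:H}
V\ge v_0\ \text{ on }[t_0,\infty)\qquad\text{and}\qquad W(x_{v_0},t_0)>0 .
\end{equation}
After time $t_0$ the velocity is positive on $(x_{v_0},\infty)$. Hence $X(s;x,t)\le x_{v_0}$ whenever $x\le x_{v_0}$ and $t_0\le s\le t$. By Step~2, $W(x_{v_0},t)>0$ for all $t\ge t_0$, so $t_0$ may be replaced by any later time.

Let $v\in I$ be such that $V\ge v$ on $[t_0,\infty)$. For $x\le x_{v_0}$ and $t>t_0$, \eqref{eq:E} and \eqref{eq:Ulow} give
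$$
E_+(x,t)\le J(t_0)\,\|w_v(t_0)\|\le\f{\|w_v(t_0)\|}{(t-t_0)\,W(x_{v_0},t_0)}\ U(x,t).
$$
Letting $x\to0$, we find $\|(w_v)_+\|=o(P)$ as $t\to\infty$. Since $\inf(a+b)>0$, we have $P\le C(1+\rho)\la a,n\ra$. So \eqref{eq:out} gives $\rho-D(v)\le o(1)(1+\rho)$. The case $V\le v$ is treated in the same way with $E_-$. We have shown that, under \eqref{eq:H} and for $v\in I$,
\begin{align}
V\ge v\text{ for large }t&\quad\Longrightarrow\quad\|(w_v)_+\|=o(P)\ \text{ and }\ \limsup_{t\to\infty}\rho\le D(v),\label{eq:c1}\\
V\le v\text{ for large }t&\quad\Longrightarrow\quad\|(w_v)_-\|=o(P)\ \text{ and }\ \liminf_{t\to\infty}\rho\ge D(v).\label{eq:c2}
\end{align}

\step{6}{Convergence of $V$}
Let $\underline V$ and $\overline V$ be the lower and upper limits of $V$ as $t\to\infty$. In Steps 6 and 7 we assume that the polymers do not dissolve, that is, $\underline V<M$.

Choose $t_j\to\infty$ with $V(t_j)\to\underline V$ and $V'(t_j)\to0$. Then $m(t_j)\to M-\underline V>0$, and $\la a,n(t_j)\ra$ stays away from zero by \eqref{eq:low}. Hence $\rho(t_j)\to\underline V$. By Jensen's inequality and \eqref{as1}, $\rho\ge\Phi(m/P)\ge\Phi(m_2/m)$. As $m_2$ is bounded, $\underline V>\Phi(\infty)$.

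We next check \eqref{eq:H}. Fix $v_0\in(\Phi(\infty),\underline V)\subset I$ and $t_0$ such that $V\ge v_0$ on $[t_0,\infty)$, and write $x_0=x_{v_0}$. Suppose that $W(x_0,t)=0$ for all $t\ge t_0$. For $0<x<x_0$, let $X$ and $Z$ be the characteristics through $(x,t)$ and $(x_0,t)$. On $[t_0,t]$ we have $X<Z\le x_0$ and $(Z-X)'\ge c(Z-X)$, where $c=g_{v_0}'(x_0)>0$. By Step~2, $n(\cdot,s)$ vanishes beyond $Z(s)$. So
$$
W(X(s),s)\le\big(Z(s)-X(s)\big)\,U(X(s),s)\le x_0e^{-c(t-s)}\,U(X(s),s),
$$
and the first identity in \eqref{eq:char} gives
$$
U(x,t)\le e^{x_0/c}\int_{X(t_0)}^{Z(t_0)}n(y,t_0)\,dy .
$$
The interval of integration has length at most $x_0e^{-c(t-t_0)}$. Thus $P\to0$ and $m\le x_0P\to0$, contrary to $\underline V<M$. This proves \eqref{eq:H}, possibly with a larger $t_0$.

We also have $\overline V\le\limsup\rho$. If $\underline V=\overline V$, this follows from $\rho(t_j)\to\underline V$. Otherwise $\overline V$ is approached along local maxima of $V$, where $V=\rho$. By \eqref{eq:c1}, $\overline V\le D(v)$ for every $v\in I$ with $v<\underline V$. In particular $\underline V$ and $\overline V$ belong to $I$. By \eqref{eq:c2}, $\underline V=\lim\rho(t_j)\ge D(v)$ for every $v\in I$ with $v>\overline V$. Since $D$ is continuous,
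$$
\overline V\le D(\underline V),\qquad D(\overline V)\le\underline V .
$$
Now \eqref{eq:nocycle} shows that $V(t)\to V_*$. In particular $V_*=\underline V<M$, which proves (i).

\step{7}{Exponential rate}
Fix $\delta_0\in(0,M-V_*)$ such that $[V_*-\delta_0,V_*+\delta_0]\subset I$ and \eqref{eq:contr} holds on this interval. In this step the constants depend only on $a$, $b$ and $M$. There is a time $T$ after which
$$
|V-V_*|\le\delta_0,\qquad m_2\le K+1,\qquad\la a,n\ra\ge\alpha>0,\qquad P\le C .
$$
The third bound comes from \eqref{eq:low}. For the last one, take $v=V_*-\delta_0$ in \eqref{eq:ellw} and \eqref{eq:c1}, which gives $\ell_v(0)P\le m+o(P)$.

Let $\gamma=x_{V_*+\delta_0}/2$. After time $T$, the velocity is at most $-c<0$ on $(0,\gamma]$. So $X(s;x,t)>\gamma$ for $T\le s<t-\gamma/c$, and
$$
J(s)\le Ce^{-\gamma(t-s)}\qquad\text{for }T\le s\le t\text{ and all }x>0 .
$$
We may assume that $\alpha\le\gamma/2$. Set
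$$
\delta(s)=\sup_{t\ge s}|V(t)-V_*|,\qquad\eta(s)=\|w_{V_*}(s)\| ,
$$
and let $T\le s\le t$. From \eqref{eq:E} with $v=V_*$ and $x\to0$,
\begin{equation}\label{eq:eta}
\eta(t)\le C_0\,e^{-\gamma(t-s)}\eta(s)+C_0\,\delta(s).
\end{equation}

Now take $v=V_*-\delta(s)$. Then $V\ge v$ on $[s,\infty)$, and $w_v\le w_{V_*}$ by \eqref{eq:order}. So \eqref{eq:E} gives $\|(w_v)_+(t)\|\le Ce^{-\gamma(t-s)}\eta(s)$. By \eqref{eq:V}, \eqref{eq:out} and \eqref{eq:contr},
$$
V'(t)\le\big(V_*+\theta\delta(s)-V(t)\big)\la a,n\ra+Ce^{-\gamma(t-s)}\eta(s).
$$
Hence $y=(V-V_*-\theta\delta(s))_+$ satisfies $y'\le-\alpha y+Ce^{-\gamma(t-s)}\eta(s)$ and $y(s)\le\delta(s)$. The choice $v=V_*+\delta(s)$ gives the same for $(V_*-V-\theta\delta(s))_+$. Enlarging $C_0\ge1$, we obtain
\begin{equation}\label{eq:delta}
\delta(t)\le\theta\,\delta(s)+C_0\,e^{-\alpha(t-s)}\big(\delta(s)+\eta(s)\big).
\end{equation}
Let $\varepsilon=(1-\theta)/(2C_0)$ and $L=\delta+\varepsilon\eta$. By \eqref{eq:eta} and \eqref{eq:delta},
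$$
L(s+\tau)\le\Big(\f{1+\theta}{2}+\f{2C_0}{\varepsilon}\,e^{-\alpha\tau}\Big)L(s),\qquad s\ge T,\quad\tau\ge0 .
$$
The factor is bounded, and it is less than $1$ for a large fixed $\tau$. So $L$ decays exponentially, at a rate that depends only on $a$, $b$ and $M$.

It remains to return to $n$. For any $v\in I$ we have $\p_x(U/U_v)=-w_v/U_v$, so that
\begin{equation}\label{eq:back}
n-PN_v=w_v-N_v\int_0^x\f{w_v}{U_v}\,dy,\qquad\text{whence}\qquad\|n-PN_v\|\le2\|w_v\|
\end{equation}
by Fubini's theorem. We take $v=V_*$ and use \eqref{eq:ellw} to get $\|n-mN\|\le3\eta$. Moreover $|m-(M-V_*)|\le\delta$. Thus $\|n-(M-V_*)N\|$ decays exponentially. As $m_2$ is bounded, the Cauchy--Schwarz inequality gives \eqref{eq:decay}. A non-zero steady state does not dissolve, so it equals $(M-V_*)N$.

\step{8}{Solutions which dissolve}
Suppose finally that $M>V_*$ and $V(t)\to M$. By Step~1, $M\le\Phi(0)$. In particular $V^0<\Phi(0)$, and no shift in time was made.

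Fix $v_0\in(V_*,M)$. If \eqref{eq:H} held for some $t_0$, then \eqref{eq:c1} would give $\limsup\rho\le D(v_0)\le V_*<M$. Then $V'<0$ for large $t$, which is incompatible with $V\le M$ and $V\to M$. Hence $n(\cdot,t)$ vanishes on $(x_{v_0},\infty)$ for large $t$. As $x_{v_0}<x_{V_*}$, this completes the proof of (ii).

By Step~2, the support of $n^0$ is then bounded. Let $R_0>0$ be its largest point. To prove (iii), we only have to exclude $V^0>\Phi(R_0)$. Assume this inequality, and let $R(t)$ be the characteristic starting from $R_0$. By Step~2, $R(t)$ is the largest point of the support of $n(\cdot,t)$, so $\rho\ge\Phi(R)$. Put $y=V-\Phi(R)$. As long as $y>0$, we have
$$
R'=a(R)\,y>0,\qquad y'\ge V'\ge-y\,\la a,n\ra .
$$
Thus $y$ stays positive and $R\ge R_0$ for all times. Then $R'\ge a(R_0)(V-\Phi(R_0))$, and the right-hand side has a positive limit because $M>V^0>\Phi(R_0)$. So $R(t)\to\infty$, whereas $R(t)\le x_{v_0}$ for large $t$. This contradiction proves (iii). \qed

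\section{Concluding remarks}
\label{sec:cr}

\begin{itemize}
\item[(a)] A solution exists whenever $0\le V^0<\Phi(0)$. It suffices to construct it on $[0,1]$ with $V(1)<\Phi(0)$, and to repeat the construction. Let $V^\sharp\le M$, with $V^\sharp<\Phi(0)$, be a constant to be chosen, and let $V\in C([0,1];[0,V^\sharp])$. The equation $\p_tf+\p_x(g_Vf)+xf=0$ is solved by $S_V(t,s)f(x)=f(X(s))\,\p_xX(s)\,J(s)$. These operators are positive contractions of $L^1$, strongly continuous in $(V,t,s)$. Set
$$
n_0(t)=S_V(t,0)n^0,\qquad n_{j+1}(t)=2\int_0^tS_V(t,s)\Big(\int_\cdot^\infty n_j(y,s)\,dy\Big)ds .
$$
For $\omega=(1+x)^2$ we have $g_V\omega'-x\omega+\f83\int_0^x\omega\le C\omega$, where $C$ depends only on $a$ and $M$. We test the equation for $n_j$ with $(4/3)^je^{-Ct}\omega$ and add. The source terms telescope, and
$$
\sum_{j\ge0}(4/3)^j\la\omega,n_j(t)\ra\le e^{Ct}\la\omega,n^0\ra .
$$
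By induction and interpolation, each $n_j$ is continuous in $(V,t)$ with values in $L^1((1+x)dx)$. So is the uniformly convergent sum $n_V=\sum n_j$, which solves the first equation of \eqref{eq:main}. Also $\la a+b,n_V\ra\le A$, with $A$ independent of $V$ and $V^\sharp$.

Let $\tilde V$ solve $\tilde V'=\la b,n_V\ra-\tilde V\la a,n_V\ra$ with $\tilde V(0)=V^0$. It is non-negative and Lipschitz continuous, uniformly in $V$. If $\Phi(0)<\infty$, then $\tilde V\le\Phi(0)-(\Phi(0)-V^0)e^{-A}$, and we take for $V^\sharp$ the minimum of this bound and $M$. Otherwise we take $V^\sharp=M$. Schauder's theorem gives $V$ such that $V=\min\{\tilde V,M\}$. Then $(\tilde V+\la x,n_V\ra)'=(V-\tilde V)\la a,n_V\ra\le0$. So $\tilde V\le M$, hence $V=\tilde V$ and the mass is conserved.

\item[(b)] The convergence also holds for the Lifshitz--Slyozov--Wagner form of the model when $a(0)>0$. There the second equation of \eqref{eq:main} is replaced by $V=\rho$, so that $m>0$ is constant and $V<\Phi(0)<\infty$. The proof is the same, with this bound in place of $V\le M$. In Step~6, the relations between the limits of $V$ and $\rho$ become trivial, and in Step~7, \eqref{eq:delta} follows directly from \eqref{eq:out}. Every solution then converges exponentially fast to $mN$, and there is no critical mass.

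\item[(c)] For the linear equation with $V\equiv v\in I$, the backward characteristics approach $x_v$ exponentially fast, so $J(0)\le Ce^{-x_vt}$ uniformly in $x$. Then \eqref{eq:E} and \eqref{eq:back} give
$$
e^{-\lambda_vt}\,\|n(t)-P(t)N_v\|\le C\,e^{-\ell_v(x_v)t}\,\|w_v(0)\| .
$$
This is the analogue of the estimate of \cite{LP}, with an explicit rate, for a velocity that changes sign.

\item[(d)] The second condition in \eqref{as2} is used only for the strict inequality in \eqref{eq:r}, and \eqref{eq:nocycle} is false without it. For $a(x)=x$ and $b=1$, one finds $q_v=1/v$ and $D(v)=1/v$, so that every $v\ne1$ lies on a two-cycle.

\item[(e)] Random scission is used in an essential way in \eqref{eq:w} and \eqref{eq:key}. The question of \cite{CDP} remains open for other fragmentation rates and kernels, and for detachment rates that are not convex.
\end{itemize}

\end{document}
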